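# Neutrino Mass Matrix with Two Zeros and the Sign of the Baryon Asymmetry

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine when the two-zero textures $A_1$ and $A_2$ tie the sign of the CP asymmetry $\epsilon_1$ of leptogenesis to the sign of CP violation in neutrino oscillations. With three right-handed neutrinos, these textures have 24 CP-violating see-saw realizations free of cancellations. In exactly two of them the sign of $\epsilon_1$ is fixed by low energy data, with no assumption on the heavy neutrinos other than a gap above the lightest one. One realization gives $\epsilon_1=0$, and the other 21 give both signs for the same light mass matrix. For the two special realizations we obtain the flavored one-loop asymmetries in closed form. Under inequalities that hold at the present best fit, we prove that the sign survives the density matrix evolution for any rate of $\tau$ decoherence. A positive baryon asymmetry then requires $\sin\delta>0$ for $A_1$ and $\sin\delta<0$ for $A_2$.

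---

Oscillation experiments have begun to probe the sign of leptonic CP violation. A global fit including JUNO favors the normal mass ordering, for which $\delta=\pi/2$ is disfavored at $4.2\sigma$ and $\delta=3\pi/2$ at only $1.9\sigma$ [1]. It is natural to ask which see-saw models relate this sign to the excess of matter over antimatter.

Among the two-zero textures of Frampton, Glashow and Marfatia [2], $A_1$ and $A_2$ give a hierarchical spectrum, and their predictions have been studied in detail [3]. Kageyama, Kaneko, Shimoyama and Tanimoto decomposed them into Dirac and right-handed Majorana mass matrices with zeros [4].

Such zeros can connect leptogenesis [5] with the Jarlskog invariant $J$, as was shown for two right-handed neutrinos in [6]. For $A_1$ and $A_2$, Kaneko and Tanimoto found definite relative signs of $\epsilon_1$ and $J$ at leading order in $\lambda\simeq0.22$ [7]. They used one Majorana texture and one heavy spectrum. More powers of $\lambda$ were treated in [8], with the same Majorana texture and the same mass ordering. The case of a diagonal Dirac matrix has been scanned numerically, most recently by Ma, Xu and Zhao [9]. In gauged models with a diagonal Dirac matrix, reversing $\sin\delta$ at fixed Yukawa couplings is known to reverse $\epsilon_1$ [10]. This does not decide whether the sign at a given $\delta$ is independent of the unknown couplings.

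In this paper we decide that question for every cancellation-free realization, using the full one-loop asymmetry. We find that the signs obtained in [7, 8] are reversed by a different ordering of the heavy masses. Two other realizations are free of this ambiguity.

We begin with the light neutrinos. Take the charged lepton mass matrix diagonal. Order the flavors $\alpha=1,2,3$ as $(e,\mu,\tau)$ for $A_1$ and as $(e,\tau,\mu)$ for $A_2$, and put $\eta=+1$ and $\eta=-1$, respectively. Both textures then read

$$
M_\nu=m_DM_R^{-1}m_D^T=\begin{pmatrix}0&0&A\\0&B&C\\A&C&E\end{pmatrix},\tag{1}
$$

where the flavor phases are chosen so that $A,B,C>0$. We write $M_\nu=U\,{\rm diag}(m_i)\,U^T$ and use the standard $J={\rm Im}(U_{e1}U_{\mu2}U_{e2}^*U_{\mu1}^*)$, which has the sign of $\sin\delta$. For $H=M_\nu M_\nu^\dagger$, Jarlskog's identity [11] is

$$
{\rm Im}(H_{12}H_{23}H_{31})=\eta J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}.
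$$

Since $H_{12}=AC$, $H_{23}=C(B+E^*)$ and $H_{31}=AE$, we get

$$
I\equiv BC^2\,{\rm Im}E=\eta J\,\frac{\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}}{A^2}.\tag{2}
$$

One-loop running multiplies the rows and columns of $M_\nu$ by positive factors, so it preserves the zeros and the sign of $I$.

Throughout we assume $J\ne0$ and $C\le2B$. The second condition follows from the data. The first row of $M_\nu U^*=U\,{\rm diag}(m_i)$ gives

$$
A|U_{3i}|=m_i|U_{1i}|.\tag{3}
$$

The $3\sigma$ ranges of [1] imply $0.40<|U_{23}|^2,|U_{33}|^2<0.58$ and $\Delta m^2_{21}|U_{12}U_{22}|<0.16\,\Delta m^2_{31}|U_{13}U_{23}|$. Then $AC=|H_{12}|$ and eq.(3) give $C<1.16\,m_3|U_{23}U_{33}|$. As $m_3^2|U_{23}|^2\le H_{22}=B^2+C^2$, we obtain $C^2<0.79(B^2+C^2)$, so $C<2B$.

Let us now list the see-saw realizations. As in [4, 7], we require that the two zeros do not come from cancellations. That is, with $K=M_R^{-1}$, every term $(m_D)_{\alpha a}K_{ab}(m_D)_{\gamma b}$ in these two entries vanishes.

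The matrix $m_D$ is invertible because $\det M_\nu=-A^2B\neq0$. Let $S_\alpha$ be the set of non-zero positions in its row $\alpha$. Then $K$ vanishes on the block $S_1\times(S_1\cup S_2)$, and $|S_1\cup S_2|\ge2$. Invertibility of $K$ requires $|S_1|+|S_1\cup S_2|\le3$. After relabelling the right-handed neutrinos, $m_D$ is therefore lower triangular and $K_{11}=K_{12}=0$. The latter means $(M_R)_{23}=(M_R)_{33}=0$.

Factoring out a diagonal matrix $L={\rm diag}(l_1,l_2,l_3)$, we can write every realization as $m_D=\hat DL$, $M_R=L\hat ML$, with

$$
\hat D=\begin{pmatrix}A&0&0\\p&\sqrt B&0\\w&s&1\end{pmatrix},\quad
\hat M=\begin{pmatrix}-n&-t&1\\-t&1&0\\1&0&0\end{pmatrix},\quad
\hat K\equiv\hat M^{-1}=\begin{pmatrix}0&0&1\\0&1&t\\1&t&t^2+n\end{pmatrix}.\tag{4}
$$

The $l_a$ are made positive by rephasing the right-handed fields. They drop out of $M_\nu$ and are arbitrary. Eq.(1) reduces to

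$$
C=p+\sqrt B\,(s+t),\qquad E=(s+t)^2+2w+n.\tag{5}
$$

We label a pattern of zeros by the set of those complex parameters $p,s,t,w,n$ that do not vanish. Since $C>0$ and ${\rm Im}E\ne0$, eq.(5) has no solution for a set with fewer than two elements, or for $\{s,t\}$ and $\{w,n\}$. The remaining 24 sets all have solutions, as the calculations below show. Eight of them have two elements and a single CP phase. The Majorana texture of [7, 8] is the case $t=0$, $n\neq0$.

Next we recall the CP asymmetry. Let $V^TM_RV={\rm diag}(M_1,M_2,M_3)$ with $V$ unitary and $M_1<M_2\le M_3$. Let $u_j$ be the $j$-th column of $m_DV$ divided by $\sqrt{M_j}$, so that $M_\nu=\sum_ju_ju_j^T$. Outside the resonant region, the one-loop asymmetry for $N_1$ decay into leptons of flavor $\alpha$ is [12, 13]

$$
\epsilon_1^\alpha=-\frac{3M_1}{16\pi v^2}\frac{Q_\alpha}{\tilde m},\qquad\tilde m=u_1^\dagger u_1,\qquad v=174\ {\rm GeV},\tag{6}
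$$

$$
Q_\alpha=\sum_{j=2,3}\Big\{f(x_j)\,{\rm Im}\big[u_{1\alpha}^*u_{j\alpha}\,u_1^\dagger u_j\big]+\frac{2\sqrt{x_j}}{3(x_j-1)}\,{\rm Im}\big[u_{1\alpha}^*u_{j\alpha}\,u_j^\dagger u_1\big]\Big\},\tag{7}
$$

where $x_j=M_j^2/M_1^2$. The total asymmetry $\epsilon_1$ is governed by

$$
Q=\sum_\alpha Q_\alpha=\sum_{j=2,3}f(x_j)\,{\rm Im}\big[(u_1^\dagger u_j)^2\big].
$$

It is useful to write the loop function as an average:

$$
f(x)=\frac{2x}{3}\Big[\frac1{x-1}-1+(1+x)\ln\frac{1+x}{x}\Big]=\Big\langle\frac{x}{x+\sigma}\Big\rangle,\qquad
\langle F\rangle\equiv\frac23\Big[F(-1)+\int_0^1(1-\sigma)F(\sigma)\,d\sigma\Big].\tag{8}
$$

For $x>1$ we have $f'=\langle\sigma/(x+\sigma)^2\rangle<0$, so $f$ decreases strictly to 1.

Our classification can now be stated. Fix $M_\nu$ and define

$$
R=\frac{B^2+2C^2+|E|^2}{|BE-C^2|},\qquad\vartheta=\max\Big(1,\frac{A^2}{|BE-C^2|}\Big).\tag{9}
$$

**(I)** *In the pattern $\{s,w\}$, ${\rm sign}\,\epsilon_1=-{\rm sign}(\eta J)$ whenever $M_1<M_2$.*

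**(II)** *In the pattern $\{t,n\}$, the same relation holds whenever $M_2/M_1>R+2+\vartheta$.*

**(III)** *In the pattern $\{p,w\}$, $\epsilon_1=0$. In each of the other 21 patterns, both signs of $\epsilon_1$ occur with arbitrarily large $M_2/M_1$.*

The two special patterns are

$$
\{s,w\}:\quad m_D=\begin{pmatrix}\times&0&0\\0&\times&0\\\times&\times&\times\end{pmatrix},\quad M_R=\begin{pmatrix}0&0&\times\\0&\times&0\\\times&0&0\end{pmatrix},
$$

$$
\{t,n\}:\quad m_D=\begin{pmatrix}\times&0&0\\0&\times&0\\0&0&\times\end{pmatrix},\quad M_R=\begin{pmatrix}\times&\times&\times\\\times&\times&0\\\times&0&0\end{pmatrix}.
$$

We first treat the one-phase patterns $\{s,n\}$ and $\{p,n\}$, which were studied in [7, 8]. The heavy spectrum consists of a single state with $M_0=l_2^2$ and a pair with $M_+M_-=l_1^2l_3^2$ and $M_+-M_-=|n|l_1^2$. The masses $M_0$ and $M_-<M_+$ are arbitrary. Put $\rho=M_-/M_+$, $a=(A,p,0)^T$ and $e_3=(0,0,1)^T$. Then

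$$
u_0=(0,\sqrt B,s)^T,\qquad u_-=\frac{(1-\rho)a+ne_3}{\sqrt{n(1-\rho^2)}},\qquad u_+=i\,\frac{(1-\rho)a-\rho ne_3}{\sqrt{n(1-\rho^2)}}.\tag{10}
$$

Indeed, these vectors satisfy $\sum u_ju_j^T=M_\nu$ and $\sum M_ju_ju_j^\dagger=m_Dm_D^\dagger$. The second relation says that the corresponding $V$ is unitary, and the first that it diagonalizes $M_R$.

The product $u_-^\dagger u_+$ is purely imaginary, so it does not contribute to $Q$. Eq.(5) gives $s=C/\sqrt B$, $n=E-C^2/B$ for $\{s,n\}$, and $p=C$, $n=E$ for $\{p,n\}$. Substitution gives the following values of $Q$.

| Pattern | $N_-$ lightest | $N_0$ lightest |
|---|---|---|
| $\{s,n\}$ | $-\dfrac{I}{B^2}\dfrac{f(x_0)}{1-\rho^2}$ | $+\dfrac{I}{B^2}\dfrac{f(x_-)-\rho^2f(x_+)}{1-\rho^2}$ |
| $\{p,n\}$ | $+\dfrac{I}{\lvert E\rvert^2}\dfrac{1-\rho}{1+\rho}\,f(x_0)$ | $-\dfrac{I}{\lvert E\rvert^2}\dfrac{1-\rho}{1+\rho}\,\big[f(x_-)-f(x_+)\big]$ |

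The $N_-$ column reproduces the signs found in [7] for the textures A12 and A23, which are $\{s,n\}$, and for A24, which is $\{p,n\}$. In this comparison one must note that the determinant formula of [7] defines $J$ with the sign opposite to ours. Since $f$ decreases, the $N_0$ column has the reverse sign in both rows, although for $\{p,n\}$ it is suppressed by $M_1^2/M_2^2$. This proves (III) for these two patterns.

Consider next $t=n=0$, where two heavy states are degenerate. The condition $M_1<M_2$ forces $N_1$ to be the third state, so $u_1=(0,\sqrt B,s)^T$ and $x_2=x_3$. As $u_1^\dagger u_1$ is real,

$$
Q=f(x_2)\,{\rm Im}(u_1^\dagger M_\nu u_1^*).
$$

For $\{p,w\}$ we have $s=0$, $p=C$ and $w=E/2$, and $Q$ vanishes.

For $\{s,w\}$ we have $s=C/\sqrt B$ and $w=(E-C^2/B)/2$. Here $u_1$ has no first component, while $u_2$ and $u_3$ have no second component. Only the flavor $\alpha=3$ contributes to eq.(7), and

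$$
u_1=\frac{(0,B,C)^T}{\sqrt B},\qquad(Q_1,Q_2,Q_3)=\Big(0,\ 0,\ f(x_2)\frac{I}{B^2}\Big).\tag{11}
$$

This proves (I).

We turn to $\{t,n\}$, for which $t=C/\sqrt B$, $n=E-C^2/B$ and $m_D={\rm diag}(d_1,d_2,d_3)$ with $d_\alpha>0$. Write $M_{ab}$ for the entries of $M_R$, all of which are real except $M_{11}$. Define

$$
g_\alpha=d_\alpha^2,\qquad\xi_\alpha=\frac{M_1}{g_\alpha},\qquad r_j=\frac{M_1}{M_j},\qquad\Pi(\sigma)=(1+\sigma r_2^2)(1+\sigma r_3^2),\qquad\Xi=\Pi(-1).
$$

Let $\psi$ be the first column of $V$. For $j=2,3$ we have $x_j/(x_j+\sigma)=(1+\sigma r_2^2r_3^2x_j)/\Pi$. We may add $j=1$ to the resulting sum, since that term has no imaginary part. Using $\sum u_ju_j^T=m_DKm_D$ and $\sum M_j^2u_ju_j^T=m_DM_R^*m_D$, the first term of eq.(7) becomes

$$
\frac1{M_1}\sum_\gamma g_\alpha g_\gamma\Big[f_0X_{\alpha\gamma}-f_1\frac{r_2^2r_3^2}{M_1^2}Y_{\alpha\gamma}\Big],\qquad f_0=\Big\langle\frac1\Pi\Big\rangle,\quad f_1=\Big\langle\frac{-\sigma}{\Pi}\Big\rangle,\tag{12}
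$$

where $X_{\alpha\gamma}={\rm Im}(K_{\alpha\gamma}\psi_\alpha^*\psi_\gamma^*)$ and $Y_{\alpha\gamma}={\rm Im}(M^*_{\alpha\gamma}\psi_\alpha^*\psi_\gamma^*)$. Eq.(8) shows that $0<f_1<f_0$.

The symmetric matrices $X$ and $Y$ have vanishing row sums, because $K\psi^*=\psi/M_1$ and $M_R^*\psi^*=M_1\psi$. The first row of $K$ and the third row of $M_R$ each have only one non-zero entry, so the corresponding rows of $X$ and $Y$ vanish. With $e_a$ the unit vectors and $K_{22}=1/M_{22}$, it follows that

$$
X=-\frac{{\rm Im}\,\psi_2^2}{M_{22}}(e_2-e_3)(e_2-e_3)^T,\qquad Y=-M_{22}\,{\rm Im}\,\psi_2^2\;(e_1-e_2)(e_1-e_2)^T.\tag{13}
$$

To find ${\rm Im}\,\psi_2^2$, take the imaginary parts of the $22$ entries of $K$, $M_R^*$ and $M_R^*M_RM_R^*$. They show that $\sum_jM_j^k\,{\rm Im}V_{2j}^2$ equals $0$, $0$ and $M_{12}^2\,{\rm Im}M_{11}$ for $k=-1$, $1$ and $3$. Therefore

$$
{\rm Im}\,\psi_2^2=\frac{M_1M_{12}^2\,{\rm Im}M_{11}}{(M_2^2-M_1^2)(M_3^2-M_1^2)}=-\frac{M_1^3M_{22}\,I}{g_2^2g_3^2\,\Xi}.\tag{14}
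$$

The last step uses eq.(4) and $M_1M_2M_3=M_{13}^2M_{22}$.

The second term of eq.(7) equals

$$
\frac23\sum_{j=2,3}\sum_\gamma\frac{g_\alpha g_\gamma\,{\rm Im}(V_{\alpha1}^*V_{\alpha j}V_{\gamma j}^*V_{\gamma1})}{M_j^2-M_1^2}
=-\frac23\,g_\alpha(g_{\alpha+1}-g_{\alpha-1})\,\frac{M_{13}^2M_{22}M_{12}^2\,{\rm Im}M_{11}}{(M_2^2-M_1^2)^2(M_3^2-M_1^2)^2},
$$

with flavor indices taken modulo 3. Here we applied Jarlskog's identity to $M_R^\dagger M_R$, whose cyclic product of off-diagonal entries has imaginary part $M_{13}^2M_{22}M_{12}^2\,{\rm Im}M_{11}$.

Collecting the terms and using $M_1^2/M_{13}^2=A^2\xi_1\xi_3$, we obtain

$$
\begin{pmatrix}Q_1\\Q_2\\Q_3\end{pmatrix}=\frac I\Xi\left[f_0(\xi_2-\xi_3)\begin{pmatrix}0\\-\xi_3\\\xi_2\end{pmatrix}-f_1A^4\xi_3^4(\xi_1-\xi_2)\begin{pmatrix}-\xi_2\\\xi_1\\0\end{pmatrix}+\frac{2A^2\xi_2\xi_3^2}{3\,\Xi}\begin{pmatrix}\xi_3-\xi_2\\\xi_1-\xi_3\\\xi_2-\xi_1\end{pmatrix}\right].\tag{15}
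$$

The sum over flavors is a difference of two squares,

$$
Q=\frac I\Xi\Big[f_0(\xi_2-\xi_3)^2-f_1A^4\xi_3^4(\xi_1-\xi_2)^2\Big].\tag{16}
$$

No expansion in mass ratios has been made in eqs.(15) and (16).

We now show that the first square dominates for a moderate hierarchy. Put $r=M_1/M_2$. The matrix $M_1K$ has entries $\sqrt{\xi_\alpha\xi_\gamma}\,(M_\nu)_{\alpha\gamma}$ and singular values $1,r,r_3$. Its $2\times2$ minors are at most $r$ in modulus, so

$$
A^2\xi_1\xi_3\le r,\qquad|BE-C^2|\,\xi_2\xi_3\le r.\tag{17}
$$

The sum of the squared moduli of its entries is

$$
1+r^2+r_3^2=2A^2\xi_1\xi_3+B^2\xi_2^2+2C^2\xi_2\xi_3+|E|^2\xi_3^2.\tag{18}
$$

Suppose that $Q/I\le0$. Eqs.(16) and (17) give

$$
|\xi_2-\xi_3|\le A^2\xi_3^2\max(\xi_1,\xi_2)\le\vartheta r\,\xi_3 .
$$

If $\vartheta r<1$, then $\xi_2^2$ and $\xi_3^2$ are both at most $\xi_2\xi_3/(1-\vartheta r)$. Eqs.(17) and (18) then yield

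$$
Rr\ge(1-r)^2(1-\vartheta r)\ge1-(2+\vartheta)r .
$$

Thus $1/r\le R+2+\vartheta$, which also holds trivially if $\vartheta r\ge1$. This proves (II).

The threshold is nearly optimal. For $\xi_2=\xi_3$ and $\xi_1\to0$, eq.(16) has the reversed sign, while $r+1/r\to R$.

For later use we take $r\to0$ at fixed $M_\nu$. By eqs.(17) and (18), there are only two possibilities up to terms of order $r$. Either $(\xi_2,\xi_3)=(1/B,0)$, or $(\xi_2,\xi_3)=(0,1/|E|)$.

To find $u_1$, note that $K\psi^*=\psi/M_1$ is equivalent to $u_1=M_\nu\chi$, where $\chi_\alpha=\sqrt{\xi_\alpha}\,\psi_\alpha^*=\xi_\alpha u_{1\alpha}^*$. In particular $\chi_2$ and $\chi_3$ are bounded, and $\chi^TM_\nu\chi=1$. The first and third rows give

$$
\chi_1=A\xi_1\xi_3u_{13},\qquad(1-A^2\xi_1\xi_3)u_{13}=C\chi_2+E\chi_3,
$$

so $\chi_1=O(r)$ and $u_1$ is bounded. Hence only one component of $\chi$ survives. With eq.(15), the two limits are

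$$
\begin{aligned}
u_1&=\pm(0,B,C)^T/\sqrt B,&(Q_1,Q_2,Q_3)&=(0,\,0,\,I/B^2),\\
u_1&=\pm(A,C,E)^T/\sqrt E,&(Q_1,Q_2,Q_3)&=(0,\,I/|E|^2,\,0).
\end{aligned}\tag{19}
$$

The errors are $O(r)$, with constants depending only on $M_\nu$.

It remains to complete the proof of (III). Fix $\hat D$ and $\hat M$, choose $\gamma$ with $\hat K_{\gamma\gamma}\ne0$, and let $l_\gamma\to0$. Then $l_\gamma^2K\to\hat K_{\gamma\gamma}e_\gamma e_\gamma^T$. Hence $M_1/l_\gamma^2\to1/|\hat K_{\gamma\gamma}|$, and the first column $\psi$ of $V$ aligns with $e_\gamma$.

Since $M_3$ is bounded and $M_1M_2M_3=(l_1l_2l_3)^2$, the mass $M_2$ stays away from zero. So $M_2/M_1\to\infty$, while $u_2$ and $u_3$ remain bounded. From $u_1=\sqrt{M_1}\,\hat D\hat KL^{-1}\psi^*$ we find $u_1\to\pm u^{(\gamma)}$, where

$$
u^{(2)}=(0,\sqrt B,s+t)^T,\qquad u^{(3)}=\frac{(A,\ p+\sqrt B\,t,\ w+st+t^2+n)^T}{\sqrt{t^2+n}}.\tag{20}
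$$

As $f\to1$, $Q$ tends to $Q^{(\gamma)}={\rm Im}(u^{(\gamma)\dagger}M_\nu u^{(\gamma)*})$, the familiar form in the hierarchical limit [14]. Both signs appear in each of the following patterns.

- For $\{s,n\}$, we have $Q^{(2)}=I/B^2$ and $Q^{(3)}=-I/B^2$.
- For $\{t,w\}$, eq.(5) gives $t=C/\sqrt B$ and $w=(E-t^2)/2$. Then $Q^{(2)}=I/B^2$ and
$$Q^{(3)}=-\frac{I}{C^4}\Big[A^2+C^2+\frac{|E|^2}{4}-\frac{C^4}{4B^2}\Big].$$
The bracket is positive because $C\le2B$.
- For $\{p,s\}$ and $\{p,t\}$, eq.(5) has the two solutions $s+t=\pm\sqrt E$, $p=C\mp\sqrt{BE}$. They give $Q^{(2)}=\mp2C\sqrt B\,{\rm Im}\sqrt E\neq0$.
- For $\{p,w,n\}$, we have $p=C$ and $w=(E-n)/2$ with $n$ free. At large $|n|$, $Q^{(3)}=\frac14{\rm Im}(En^*)+O(1)$, which takes both signs.

Every other pattern with at least three elements contains one of $\{s,n\}$, $\{t,w\}$, $\{p,s\}$ and $\{p,t\}$. Give its additional parameters small non-zero values, and solve eq.(5) for the original two. The solution and the limits $Q^{(\gamma)}$ vary continuously, so both signs persist at the same $M_\nu$. This completes the proof of (III).

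We now pass from $\epsilon_1$ to the baryon asymmetry. The estimate given below places $M_1$ near $10^{12}$ GeV, where $\tau$ decoherence is neither slow nor fast. We therefore use the density matrix equation of [13] for the $B-L$ asymmetry $\mathcal N$,

$$
\frac{d\mathcal N}{dz}=-S\,\hat\epsilon-\frac W2\{P,\mathcal N\}-\Gamma\,[P_\tau,[P_\tau,\mathcal N]],\qquad z=\frac{M_1}{T}.\tag{21}
$$

Here $P=\hat u\hat u^\dagger$ with $\hat u=u_1/\sqrt{\tilde m}$, and $P_\tau$ projects on the $\tau$ flavor. The source matrix has the form $\hat\epsilon=\frac12(\hat u\zeta^\dagger+\zeta\hat u^\dagger)$ for a vector $\zeta$, and its diagonal entries are the $\epsilon_1^\alpha$.

We assume that $\mathcal N$ vanishes initially, that only $N_1$ contributes, and that $N_1$ starts with its thermal abundance. Its net decay rate $S(z)$ is then non-negative and not identically zero. The washout rate $W(z)\ge0$ and the decoherence rate $\Gamma(z)\ge0$ are arbitrary.

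Divide the flavors into the two classes $\{\tau\}$ and $\{e,\mu\}$. Label them $i=1,2$ so that their branching ratios satisfy $0<c_1^2\le c_2^2$, and let $\epsilon_{(i)}$ be the CP asymmetry summed over class $i$. We claim that at any final time $z_f$

$$
{\rm Tr}\,\mathcal N=-\kappa_1\epsilon_{(1)}-\kappa_2\epsilon_{(2)},\qquad\kappa_1>0,\quad|\kappa_2|\le\kappa_1.\tag{22}
$$

To prove this, solve the adjoint equation

$$
\frac{d\Lambda}{dz}=\frac W2\{P,\Lambda\}+\Gamma[P_\tau,[P_\tau,\Lambda]],\qquad\Lambda(z_f)=1 .
$$

Then ${\rm Tr}\,\mathcal N(z_f)=-\int S\,{\rm Re}(\zeta^\dagger\Lambda\hat u)\,dz$. Use as a basis the normalized projections of $\hat u$ on the two classes, in which $\hat u=(c_1,c_2)$. On this plane $\Lambda$ is a real symmetric matrix, and on the orthogonal line it equals 1. The equality in eq.(22) follows, with

$$
\kappa_i=\int Sk_i\,dz,\qquad k_1=\Lambda_{11}+\frac{c_2}{c_1}\Lambda_{12},\qquad k_2=\Lambda_{22}+\frac{c_1}{c_2}\Lambda_{12}.
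$$

Let a dot denote $-d/dz$. The adjoint equation gives $\dot\Lambda_{ii}=-Wc_i^2k_i$ and

$$
\begin{aligned}
\dot\Lambda_{12}&=-\Big(\frac W2+\Gamma\Big)\Lambda_{12}-\frac W2c_1c_2(\Lambda_{11}+\Lambda_{22}),\\
(\det\Lambda)^{\displaystyle\cdot}&=-W\det\Lambda+2\Gamma\Lambda_{12}^2,\\
\dot k_1-\dot k_2&=-\frac W2(k_1-k_2)-\Gamma\,\frac{c_2^2-c_1^2}{c_1c_2}\,\Lambda_{12}.
\end{aligned}\tag{23}
$$

The second line keeps $\Lambda$ positive definite. The first line then gives $\Lambda_{12}\le0$, and the third gives $k_1\ge k_2$. Moreover $c_1^2k_1+c_2^2k_2=\hat u^\dagger\Lambda\hat u>0$. Hence $k_1>0$ and $k_2>-(c_1^2/c_2^2)k_1\ge-k_1$, which proves eq.(22).

It follows that $-\epsilon_{(1)}$ fixes the sign of $B-L$ whenever $|\epsilon_{(1)}|>|\epsilon_{(2)}|$. In eq.(11) and in the first line of eq.(19), the whole asymmetry lies in a class with branching ratio $C^2/(B^2+C^2)$. In the second line of eq.(19), it lies in a class with branching ratio at most $(A^2+C^2)/(A^2+C^2+|E|^2)$. Since sphalerons convert $B-L$ into baryon number with a positive coefficient, we obtain the following result.

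**(IV)** *If $C\le B$, the pattern $\{s,w\}$ gives*

$$
{\rm sign}\,Y_B={\rm sign}(\eta J)\tag{24}
$$

*for all $M_1<M_2$ and every decoherence rate. If $C<B$ and $A^2+C^2<|E|^2$, the pattern $\{t,n\}$ gives eq.(24) for every decoherence rate, once $M_2/M_1$ exceeds a threshold depending only on $M_\nu$.*

Finally we insert the data, neglecting the running of the magnitudes. The best fit of [1] is

$$
\sin^2\theta_{12}=0.3033,\qquad\sin^2\theta_{13}=0.02212,\qquad\sin^2\theta_{23}=0.546,
$$

$$
\Delta m^2_{21}=74.2\ {\rm meV}^2,\qquad\Delta m^2_{31}=2506\ {\rm meV}^2 .
$$

Eq.(3), with $A^2=\sum_im_i^2|U_{1i}|^2$, fixes $m_1$ and $\cos\delta$. At this point only $A_2$ has a solution, namely $m_1=5.25$ meV and $\cos\delta=0.48$. From $A^2B=m_1m_2m_3$ and the diagonal entries of $H$ we get

$$
(A,B,C,|E|)=(10.2,\ 25.4,\ 23.0,\ 27.5)\ {\rm meV},\qquad|I|=1.26\times10^5\ {\rm meV}^4,\qquad R=9.05,\qquad\vartheta=1 .
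$$

Thus (II) applies for $M_2/M_1>12.1$, whereas the reversed sign occurs at $M_2/M_1\simeq8.9$. Both inequalities in (IV) are satisfied. A positive $Y_B$ selects $\delta\simeq299^\circ$, which lies inside the $3\sigma$ range of [1]. The mirror value $61^\circ$ lies outside it.

In the hierarchical limit the size of the asymmetry is also fixed, with no unknown coefficients of order one. The two lines of eq.(19) give $\tilde m=46$ and $50$ meV, and

$$
|\epsilon_1|=(8.4\ \text{and}\ 6.5)\times10^{-6}\,\frac{M_1}{10^{12}\ {\rm GeV}} ,
$$

respectively. The first value also applies to $\{s,w\}$.

For a rough estimate of $M_1$ we use $Y_B\simeq1.4\times10^{-3}|\epsilon_1|\kappa$ and the approximate efficiency factor of [15]. This factor is about $0.005$ to $0.006$ in the unflavored limit and $0.015$ to $0.016$ in the two-flavor limit. The observed $Y_B=8.7\times10^{-11}$ then corresponds to $M_1\sim(0.5\text{–}2)\times10^{12}$ GeV.

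To summarize, we have determined for all 24 cancellation-free realizations of $A_1$ and $A_2$ whether low energy data fix the sign of $\epsilon_1$. They do so in exactly two, and both give the same relation. Neither has the Majorana texture used in [7, 8], where the sign also depends on which heavy state is the lightest.

The statements (I)–(III) are exact consequences of the one-loop formula, eq.(7). The statement (IV) holds within eq.(21), which omits spectator couplings, $\Delta L=2$ washout and the decays of the heavier neutrinos. Its condition $C\le B$ fails near the upper end of the allowed range of $\theta_{23}$, where we have no proof for an arbitrary decoherence rate.

Within these limits, $N_1$ leptogenesis in the two special realizations requires $\sin\delta>0$ for $A_1$ and $\sin\delta<0$ for $A_2$. Long baseline measurements of $\delta$ and $\theta_{23}$ will test this prediction.
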